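\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}
\begin{document}

\title[Deformations of Calogero--Moser operators]{Single-orbit deformations of
Calogero--Moser operators and a new integrable family in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Calogero--Moser systems, locus configurations, generalised root systems}
\subjclass{81R12, 20F55, 16S32}

\begin{abstract}
The deformed Calogero--Moser operators of Sergeev and Veselov are obtained by adding one orbit
of vectors to a Coxeter root system and letting the scalar product vary. We classify, in every
dimension greater than two, the deformations of this kind which satisfy the locus conditions.
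Besides the five types which come from Lie superalgebras there is exactly one more, a
one-parameter family in dimension four with $A_2\times A_2$ symmetry. We prove that it is
completely integrable, both with rational and with trigonometric potential.
\end{abstract}

\maketitle

\section{Introduction}

Olshanetsky and Perelomov \cite{OP} associated to each finite Coxeter group a Schr\"odinger operator
\begin{equation}
L=\Delta-\sum_{\beta}\frac{m_\beta(m_\beta+1)(\beta,\beta)}{\beta(x)^2}\,,
\label{CM}
\end{equation}
the sum being over the positive roots. These Calogero--Moser operators are completely integrable:
in dimension $N$ they belong to a commutative ring of differential operators with $N$
algebraically independent elements (see \cite{heckman}). Chalykh, Feigin and Veselov \cite{CFV1}
found that integrability survives certain deformations of the root systems $A_N$ and $C_N$, in
which some of the reflection symmetry is lost. Its place is taken by a system of algebraic
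equations, the locus conditions \cite{CFV2}.

Sergeev and Veselov \cite{SV} related these examples to Lie superalgebras, through the generalised
root systems of Serganova \cite{serganova}. They obtained the five types
\begin{equation}
A(n,m)\,,\qquad BC(n,m)\,,\qquad D(2,1,\lambda)\,,\qquad G(1,2)\,,\qquad AB(1,3)\,.
\label{SVlist}
\end{equation}
Each consists of the roots of a Coxeter group $W$ together with, up to sign, a single further
$W$-orbit, and in each the $W$-invariant scalar product may be varied continuously. Later Feigin
\cite{feigin} constructed integrable operators by restricting root systems to intersections of
mirrors, and Gaiotto and Rap\v{c}\'ak \cite{GR} found a version of $A(n,m)$ with three species of
particle. Berest and Chalykh \cite{BC} added a $BC$-version of the latter, and proved
integrability for all of these examples at once by introducing generalised locus configurations.
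The classification of such configurations is an open problem in dimension greater than two.
(For recent progress on the related problem for real $\vee$-systems, see \cite{dBPV,dBV}.)

Here we solve this problem for deformations with a single additional orbit, and find that the
list (\ref{SVlist}) is incomplete: precisely one family is missing. On the space
\[
V=\{(x,y)\in\mathbb{C}^3\times\mathbb{C}^3\,:\,x_1+x_2+x_3=y_1+y_2+y_3=0\}
\]
it is given by
\begin{multline}
L=\Delta_x+k\Delta_y-\frac{4(k+1)}{9}\Big\{(2k-1)\sum_{i<j}f(x_i-x_j)\\
+\Big(\frac2k-1\Big)\sum_{i<j}f(y_i-y_j)+3\sum_{i,j}f(x_i-y_j)\Big\}
\label{new}
\end{multline}
with $f(z)=z^{-2}$. Here $\Delta_x$ and $\Delta_y$ are the standard Laplacians on the two planes,
and $k\neq0,-1$ is a complex parameter. We prove that (\ref{new}) is completely integrable for all
such $k$, and that the same holds with $f(z)=(2\sinh\frac z2)^{-2}$.

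\begin{example}
For $k=2$ the second sum in (\ref{new}) disappears, and the remaining twelve covectors are, up to
sign, the roots of $D_4$ with multiplicity one. The same system appears at $k=\frac12$. For $k=1$
one obtains the restriction, in the sense of \cite{feigin}, of $E_6$ with multiplicity $\frac13$
to the subspace fixed by a subgroup of type $A_2$.
\end{example}

The new family may therefore be viewed:
\begin{itemize}
\item[(i)] as a deformation of $D_4$ which keeps the symmetry of $A_2\times A_2$;
\item[(ii)] as a deformation of a restriction of $E_6$;
\item[(iii)] as a Darboux transform of two uncoupled three-particle systems.
\end{itemize}
Description (iii) is established in Section \ref{integrability} and gives integrability (Theorem
\ref{main}). The classification (Theorem \ref{classification}) is proved in Section
\ref{classify}. Configurations with several additional orbits, and those whose scalar product is
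rigid, are not classified here.

\section{Generalised locus configurations}

Let $V$ be a complex vector space with a non-degenerate symmetric bilinear form $(\ ,\ )$ on
$V^*$. Write $\Delta$ for the Laplacian and $\partial_\alpha$ for the derivative along the vector
dual to $\alpha\in V^*$, so that $\partial_\alpha\beta=(\alpha,\beta)$. Consider a potential
\[
u=\sum_\beta \frac{g_\beta}{\beta^2}\,,
\]
where $\beta$ runs over a finite set of pairwise non-proportional, non-isotropic covectors.

\begin{defn}[\cite{BC}]
Let $W$ be a finite real reflection group preserving the form and the potential $u$. The covectors
form a generalised locus configuration of type $W$ if each of them, say $\alpha$, which is not
proportional to a root of $W$ has $g_\alpha=m_\alpha(m_\alpha+1)(\alpha,\alpha)$ for a positive
integer $m_\alpha$, and satisfies
\begin{equation}
\sum_{\beta\neq\alpha}\frac{g_\beta\,(\alpha,\beta)^{2s-1}}{\beta^{2s+1}}=0
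\quad\text{on }\alpha=0\,,\qquad s=1,\ldots,m_\alpha\,.
\label{locus}
\end{equation}
\end{defn}

The coefficients attached to the roots of $W$ are arbitrary and may vanish. Terms of (\ref{locus})
which come from different planes through $\alpha$ have different poles on the hyperplane
$\alpha=0$. Hence (\ref{locus}) holds if and only if it holds separately in each two-dimensional
subspace of $V^*$ containing $\alpha$.

A $W$-invariant polynomial $p$ is called quasi-invariant if $\partial_\alpha^{2s-1}p=0$ on
$\alpha=0$, for the same $\alpha$ and $s$. Berest and Chalykh \cite{BC} proved that, for a
generalised locus configuration, the homogeneous quasi-invariants are the principal symbols of
differential operators commuting with $\Delta-u$ and with each other. They also showed that the
rational systems (\ref{SVlist}) are generalised locus configurations.

\section{Integrability of the $A_2\times A_2$ deformation}\label{integrability}

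For the operator (\ref{new}) we have $W=S_3\times S_3$ and
\[
(x_i,x_j)=\delta_{ij}-\tfrac13\,,\qquad (y_i,y_j)=k\left(\delta_{ij}-\tfrac13\right)\,,\qquad
(x_i,y_j)=0\,.
\]
Put
\[
m=\frac{2k-1}{3}\,,\qquad l=\frac{2-k}{3k}\,,\qquad \nu=(x_i-y_j,x_i-y_j)=\frac{2(k+1)}{3}\,.
\]
Then $L=L_0-2\nu\sum_{i,j}f(x_i-y_j)$, where
\[
L_0=\Big\{\Delta_x-2m(m+1)\sum_{i<j}f(x_i-x_j)\Big\}
+k\Big\{\Delta_y-2l(l+1)\sum_{i<j}f(y_i-y_j)\Big\}\,.
\]
Thus the nine covectors $x_i-y_j$ have multiplicity one. We first check the locus conditions.

\begin{lem}\label{lem:locus}
Let $f$ be an even meromorphic function, let $\alpha=x_i-y_j$, and let $v$ be the potential in
(\ref{new}) with the term containing $f(\alpha)$ removed. Then $\partial_\alpha v=0$ on every
hyperplane where $\alpha$ is zero or a period of $f$.
\end{lem}

\begin{proof}
By symmetry take $\alpha=x_1-y_1$. For $j=2,3$,
\[
\partial_\alpha x_1=\tfrac23\,,\qquad\partial_\alpha x_j=-\tfrac13\,,\qquad
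\partial_\alpha y_1=-\tfrac{2k}3\,,\qquad\partial_\alpha y_j=\tfrac k3\,.
\]
So $\partial_\alpha v$ is a constant multiple of
\begin{align*}
&(2k-1)\sum_{j=2,3}\left\{f'(x_1-x_j)+f'(x_j-y_1)\right\}\\
&+(2-k)\sum_{j=2,3}\left\{f'(x_1-y_j)-f'(y_1-y_j)\right\}\\
&-(k+1)\left\{f'(x_2-y_2)+f'(x_3-y_3)+f'(x_2-y_3)+f'(x_3-y_2)\right\}\,.
\end{align*}
On the hyperplane, $x_1\equiv y_1$ modulo periods. Since $f'$ is odd, the first two lines vanish.
So does the third, because
\[
(x_2-y_2)+(x_3-y_3)=(x_2-y_3)+(x_3-y_2)=-\alpha\,.\qedhere
\]
\end{proof}

In the rational case integrability now follows from \cite{BC}. We give a proof which covers the
trigonometric case too. It uses the module of operators introduced in \cite{BC}, together with
Berest's iterated commutator \cite{berest} in the rational case and a version of Chalykh's product
formula \cite{chalykh} in the trigonometric case.

In the rational case let
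\[
\mathcal{R}=\mathbb{C}[V]\,,\qquad \delta=\prod_{i,j}(x_i-y_j)\,,\qquad
\theta=\prod_{i<j}(x_i-x_j)^{m+1}(y_i-y_j)^{l+1}\,.
\]
In the trigonometric case let $\mathcal{R}$ be spanned by the $e^\mu$, with $\mu$ in the lattice
$\Lambda$ generated by the $x_i$ and $y_j$. Put $\delta=\prod_{i,j}(e^{x_i}-e^{y_j})$, and replace
each difference $z$ in $\theta$ by $2\sinh\frac z2$. In both cases $\mathcal{A}=\mathcal{R}^W$ is a
polynomial ring, whose four generators are local coordinates away from the mirrors of $W$. It
contains $\delta$, which has simple zeros and vanishes identically on no mirror. Write
\[
\mathcal{L}_0=\theta^{-1}L_0\,\theta\,,\qquad \mathcal{L}=\theta^{-1}L\,\theta\,,\qquad
\ad D=\mathcal{L}D-D\mathcal{L}_0\,.
\]

We need some standard facts about $\mathcal{L}_0$ \cite{heckman,opdam}. There are commuting Dunkl
operators $\nabla_a$, $a\in V$. The difference $\nabla_a-\partial_a$ is a linear combination of the
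identity and the divided differences $\gamma^{-1}(1-s_\gamma)$, respectively
$(1-e^{-\gamma})^{-1}(1-s_\gamma)$, for the roots $\gamma$ of $W$. Moreover
$w\nabla_a-\nabla_{wa}w\in\mathbb{C}[W]$ for $w\in W$. If $p\in\mathbb{C}[V^*]^W$ then $p(\nabla)$
acts on invariant functions as a $W$-invariant differential operator $D_p$ with the same principal
symbol as $p(\partial)$. The map $p\mapsto D_p$ is an algebra homomorphism, each $D_p$ preserves
$\mathcal{A}$ and $\mathcal{A}[\delta^{-1}]$, and $\mathcal{L}_0=D_q$ with
$q(\lambda)=(\lambda,\lambda)$.

Near a generic point of $\delta=0$ take as coordinates the relevant $\alpha=x_i-y_j$ (shifted by a
period, if necessary) and three covectors orthogonal to it. Let $U$ be the space of those
$\varphi\in\delta^{-1}\mathcal{A}$ for which, at all such points, the Laurent series of
$\theta\varphi$ in $\alpha$ has no term in $\alpha^0$. Clearly $\delta\mathcal{A}\subset U$.

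\begin{lem}\label{lem:U}
$\mathcal{L}U\subset U$.
\end{lem}

\begin{proof}
Let $\varphi\in U$. Then $\mathcal{L}\varphi\in\mathcal{A}[\delta^{-1}]$, so only its behaviour
along $\delta=0$ has to be checked. By Lemma \ref{lem:locus},
\[
L=\nu\left(\frac{\partial^2}{\partial\alpha^2}-\frac{2}{\alpha^2}\right)+\Delta'-v_0+O(\alpha^2)\,,
\]
where $\Delta'$ and $v_0$ involve only the other three coordinates. The bracket annihilates
$\alpha^{-1}$ and $\alpha^2$, and sends $\alpha$ to $-2\alpha^{-1}$. Hence $L$ preserves the space
of series $c_{-1}\alpha^{-1}+c_1\alpha+c_2\alpha^2+\ldots$\,.
\end{proof}

Let $\mathcal{B}$ be the algebra of differential operators generated by $\mathcal{A}[\delta^{-1}]$
and the $D_p$. It contains $\mathcal{L}$. Set
\[
\mathcal{M}=\{D\in\mathcal{B}\,:\,D\mathcal{A}\subset U\}\,.
\]
This space contains $\delta\mathcal{A}$. It is preserved by right multiplication by the $D_p$ and,
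by Lemma \ref{lem:U}, by $\ad$. These operations commute, so $\mathcal{M}$ is a module over
$\mathbb{C}[V^*]^W[z]$, with
\[
\Big(\sum_j c_j(\lambda)z^j\Big)*D=\sum_j(\ad^jD)\,D_{c_j}\,.
\]
Note that $\ad$ raises the order by at most one. On symbols $\sigma(x,y;\xi)$ it acts as
$2\partial_\xi$, the derivative in the position variables along the vector dual to $\xi\in V^*$.

\begin{lem}\label{lem:symbol}
If $0\neq D\in\mathcal{M}$ then the principal symbol of $\delta D$ is $W$-invariant and has
coefficients in $\mathcal{R}$.
\end{lem}

\begin{proof}
All elements of $\mathcal{B}$ are $W$-invariant. Since $\delta$ is invariant, the divided
differences preserve $\mathcal{R}[\delta^{-1}]$. Moving functions to the left and group elements to
the right, one sees that any element of $\mathcal{B}$ acts on invariants as a polynomial in
$\nabla$ with coefficients in $\mathcal{R}[\delta^{-1}]$. The highest-degree part of this
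polynomial is the principal symbol, which is therefore regular away from $\delta=0$.

On the other hand $\delta D$ preserves the polynomial ring $\mathcal{A}$, so it has polynomial
coefficients in the generators of $\mathcal{A}$. Its symbol is thus regular away from the mirrors.
It can only be singular in codimension two, and so it is regular everywhere.
\end{proof}

\begin{prop}\label{prop:shift}
In both cases there is a non-zero $S\in\mathcal{M}$, whose principal symbol $s(\xi)$ has constant
coefficients, such that $\mathcal{L}S=S\mathcal{L}_0$. In the rational case one may take
$S=\ad^9\delta$.
\end{prop}

\begin{proof}
{\bf(Rational case)} The operator $\ad^j\delta$ is homogeneous of degree $9-2j$ and has order at
most $j$. If it is non-zero, the coefficients of its principal symbol therefore have degree at most
$9-j$. By Lemma \ref{lem:symbol} they have degree at least $-9$, so $\ad^j\delta=0$ for $j>18$.
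Also $\ad^9\delta$ has the non-zero symbol $2^9\,9!\prod_{i,j}(\xi,x_i-y_j)$.

Let $j\geq9$ be the last index with $\ad^j\delta\neq0$. The principal symbol $\sigma$ of this
operator satisfies $\partial_\xi\sigma=0$. As $\partial_\xi$ increases the order of a pole along
any hyperplane, $\sigma$ is a polynomial. Hence $9-j\geq0$, and $j=9$.

\medskip\noindent{\bf(Trigonometric case)} Fix an injective homomorphism
$h:\Lambda\rightarrow\mathbb{R}$ and use it to order $\Lambda$. Choose the signs of the fifteen
covectors in (\ref{new}) so that they are positive, and let $\Gamma$ be the monoid they generate.
Expanding in the exponentials $e^{-\beta}$, $\beta\in\Gamma$, every operator considered here
becomes a series $\sum_\mu e^\mu a_\mu(\partial)$ with only finitely many exponents above any given
one. Write $\tp D$ for the largest exponent of $D\neq0$.

Let $e^\rho$ be the leading term of $\theta$ and put $\lambda=\partial+\rho$. The series for $D_p$
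and $\mathcal{L}$ have exponents in $-\Gamma$, and leading terms $p(\lambda)$ and $q(\lambda)$
respectively (for $D_p$ this is the Harish-Chandra homomorphism, see \cite{heckman}). Consequently,
for $\chi\in\mathbb{C}[V^*]^W[z]$,
\begin{equation}
\chi*\big(e^\mu a(\partial)+\ldots\big)=
e^\mu a(\partial)\,\chi\big(\lambda;\,2(\lambda,\mu)+(\mu,\mu)\big)+\ldots\,,
\label{leading}
\end{equation}
where the dots denote lower exponents. In particular the leading term is removed by
\[
\chi_\mu(\lambda;z)=\prod_{\mu'\in W\mu}\big(z-2(\lambda,\mu')-(\mu',\mu')\big)\,.
\]

Every $W$-orbit in $\Lambda$ has sum zero, and so contains a non-negative element. By Lemma
\ref{lem:symbol} this gives $\tp(\delta D)\geq0$, that is
\begin{equation}
\tp D\geq-\tp\delta\,,\qquad 0\neq D\in\mathcal{M}\,.
\label{bound}
\end{equation}
Now take $\phi=\delta(x,y)\,\delta(-x,-y)\in\delta\mathcal{A}$. Its constant term $\phi_0$ is the
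sum of the squares of the coefficients of $\delta$, so $\phi_0>0$. By (\ref{bound}), every non-zero
element of the submodule generated by $\phi$ has its top exponent in the finite set
\[
F=\{\mu\in\operatorname{supp}\phi-\Gamma\,:\,\mu\geq-\tp\delta\}\,.
\]
Apply the $\chi_\mu$, $\mu\in F$, to $\phi$ in decreasing order of $\mu$. By (\ref{leading}) the
result is zero. Since $\chi_0=z$, this says that
\[
S=\Big(\prod_{\mu\in F\setminus\{0\}}\chi_\mu\Big)*\phi
\]
satisfies $\ad S=0$.

Let $\Sigma$ be the union, with repetitions, of the orbits $W\mu$ for $\mu\in F\setminus\{0\}$. The
order of $S$ is at most $|\Sigma|$, and its symbol of that order is
\[
\prod_{\mu\in\Sigma}\big(2\partial_\xi-2(\xi,\mu)\big)\,\phi\,.
\]
Each orbit in $\operatorname{supp}\phi$ meets $F$, so $\Sigma$ contains all the non-zero exponents
of $\phi$. The symbol is therefore $\phi_0\prod_{\mu\in\Sigma}\big(-2(\xi,\mu)\big)$, which is
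non-zero and has constant coefficients.
\end{proof}

The integrals of $L$ may now be written down.

\begin{thm}\label{main}
Let $k\neq0,-1$, and let $f(z)=z^{-2}$ or $f(z)=(2\sinh\frac z2)^{-2}$. Then the operator
(\ref{new}) is completely integrable. It is one of four commuting differential operators whose
principal symbols have constant coefficients and are algebraically independent.
\end{thm}

\begin{proof}
Put $\hat S=\theta S\theta^{-1}$ and $\hat D_p=\theta D_p\theta^{-1}$, and let $\hat S^t$ be the
formal transpose of $\hat S$. Then $L\hat S=\hat SL_0$ and $\hat S^tL=L_0\hat S^t$. So for
homogeneous $p\in\mathbb{C}[V^*]^W$ the operator
\[
I_p=\hat S\,\hat D_p\,\hat S^t
\]
commutes with $L$. Its principal symbol is $s(\xi)s(-\xi)p(\xi)$. The field generated by these
symbols contains $\mathbb{C}[V^*]^W$, so three of them are algebraically independent over
$\mathbb{C}(q)$.

It remains to show that $C=[I_p,I_{p'}]$, which also commutes with $L$, is zero. In the rational
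case each $I_p$ is homogeneous, of degree equal to minus its order. If $C\neq0$, the coefficients
of its principal symbol thus have negative degree. But this symbol is annihilated by
$\partial_\xi$, so it is a polynomial as before, a contradiction.

In the trigonometric case, if $D=e^\mu a(\partial)+\ldots$ then
\[
[L,D]=e^\mu a(\partial)\big(2(\partial,\mu)+(\mu,\mu)\big)+\ldots\,.
\]
So every non-zero operator commuting with $L$ has top exponent $0$. This applies to $I_p$ and
$I_{p'}$, whose leading terms therefore commute. All the exponents of $C$ are then negative, and
hence $C=0$.
\end{proof}

The operators $I_p$ are not the integrals of lowest order.

\begin{example}
Write $\prod_i(z-x_i)=z^3+Az+B$ and $\prod_j(z-y_j)=z^3+Cz+D$. On the hyperplane $x_1=y_1=z$ one
has $B=-z^3-Az$ and $D=-z^3-Cz$, and the quasi-invariance of $p(A,B,C,D)$ reads
\[
z\,(p_A-k\,p_C)+\left(z^2+\tfrac23A\right)p_B-k\left(z^2+\tfrac23C\right)p_D=0\,.
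\]
This is satisfied by $kA+C$, which corresponds to $L$, and by
\begin{align*}
p={}&\frac{3k-2}{2}B^2+5BD+\frac{3-2k}{2k}D^2\\
&-\frac{5k^2-11k+4}{9}A^3+\frac{5(1-k)}{3}A^2C+\frac{2(3-2k)}{9k}C^3\,.
\end{align*}
By \cite{BC} the rational operator therefore has an independent integral of order six.
\end{example}

\section{Classification of single-orbit deformations}\label{classify}

Let $W$ be a finite reflection group acting on a real space $E$ of covectors, with $\dim E\geq3$.
Let $\omega\in E$ and $\mathcal{O}=\pm W\omega$. Decompose
\[
E=E_0\oplus E_1\oplus\ldots\oplus E_r\,,\qquad \omega=\omega_0+\omega_1+\ldots+\omega_r\,,
\]
where $E_0$ is the fixed subspace and $E_1,\ldots,E_r$ belong to the irreducible factors of $W$. We
assume that the configuration spans $E$ and that no factor splits off, so $E_0=\mathbb{R}\omega_0$
and $\omega_i\neq0$ for $i\geq1$. The space $E_0$ is counted as a summand only if it is non-zero.

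Fix the invariant Euclidean product $\langle\ ,\ \rangle$ for which each non-zero $\omega_i$ is a
unit vector. A non-degenerate $W$-invariant complex form $(\ ,\ )$ is obtained by multiplying it on
each summand $E_i$ by some $t_i\in\mathbb{C}^*$. As $\omega$ is to be non-isotropic we may
normalise so that $(\omega,\omega)=\sum t_i=1$.

\begin{defn}
The orbit $\mathcal{O}$ is deformable with multiplicity $M\geq1$ if, for infinitely many $t$, there
are $W$-invariant constants $g_\gamma$, indexed by the positive roots of $W$, such that
\[
u=\sum_\gamma\frac{g_\gamma}{\gamma^2}+\sum_{\alpha\in\mathcal{O}/\pm}\frac{M(M+1)}{\alpha^2}
\]
satisfies the locus conditions (\ref{locus}) at every $\alpha\in\mathcal{O}$.
\end{defn}

Suppose from now on that this is the case. The admissible $t$ form an infinite constructible set,
so they contain an irreducible curve, to which we restrict $t$. Call a summand $E_i$ \emph{moving}
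if $t_i$ is not constant on this curve. At least two summands are moving. Every root lies in a
single summand, so no element of $\mathcal{O}$ is proportional to a root.

\subsection{Two-dimensional subsystems}

Call two non-proportional $\alpha,\beta\in\mathcal{O}$ a \emph{simple pair} if the plane which they
span meets $\mathcal{O}$ only in $\pm\alpha,\pm\beta$.

\begin{lem}\label{lem:plane}
Let $\alpha,\beta\in\mathcal{O}$ be non-proportional and put $\kappa=(\alpha,\beta)$.
\begin{itemize}
\item[(a)] If $\alpha$ and $\beta$ have the same component in some summand, the pair is simple.
\item[(b)] If the pair is simple and neither of $\alpha\pm\beta$ is proportional to a root, then
$\kappa=0$.
\item[(c)] If the pair is simple, $\alpha+\beta$ is not proportional to a root and $\kappa$ is not
constant, then $M=1$ and $\alpha-\beta$ is proportional to a root. The coefficient of
$(\alpha-\beta)^{-2}$ in $u$ is $2\kappa/(1-\kappa)$.
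\end{itemize}
\end{lem}

\begin{proof}
Suppose that $a\alpha+b\beta\in\mathcal{O}$. In case (a) the length of the common component gives
$a+b=\pm1$. The affine line through $\alpha$ and $\beta$ meets the Euclidean sphere containing
$\mathcal{O}$ in only two points, and (a) follows.

Let the pair be simple and let $\gamma$ be a root in its plane. The reflection $s_\gamma$ permutes
the lines $\mathbb{R}\alpha$ and $\mathbb{R}\beta$. It cannot preserve both, since neither contains
$\gamma$. Hence $\gamma$ is proportional to $\alpha\pm\beta$. Let $g_\pm$ be the coefficient of
$(\alpha\pm\beta)^{-2}$ in $u$. The locus conditions at $\alpha$ in this plane are
\[
M(M+1)\kappa^{2s-1}-g_-(1-\kappa)^{2s-1}+g_+(1+\kappa)^{2s-1}=0\,,\qquad s=1,\ldots,M\,.
\]
This gives (b). If $g_+=0$ and $M\geq2$, the first two equations force $\kappa\in\{0,\frac12\}$. So
in case (c) we have $M=1$, and the equation with $s=1$ gives $g_-$.
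\end{proof}

\subsection{The orbit in a moving summand}

Write $X_i=W\omega_i$. By a cross-polytope we mean a set $\{\pm e_1,\ldots,\pm e_n\}$ with the
$e_j$ orthonormal.

\begin{lem}\label{lem:orbit}
Let $E_i$ be a moving summand of dimension at least two and put $\eta=\omega-\omega_i$. Let $X$ be
either $X_i$ or $X_i\cup-X_i$, and suppose that $X+\eta\subset\mathcal{O}$. Then $M=1$, and $X$ is
the vertex set of a regular simplex, a cross-polytope, a regular hexagon or a three-dimensional
cube.
\end{lem}

\begin{proof}
Take non-proportional $x,x'\in X$, with cosine $c=\langle x,x'\rangle$. The pair $x+\eta$,
$x'+\eta$ is simple, its sum has at least two non-zero components, and $\kappa=1-t_i(1-c)$. By
Lemma \ref{lem:plane}(c), $M=1$ and $x-x'$ is proportional to a root $\gamma$. Normalising so that
$\langle\gamma,\gamma\rangle=1$,
\[
g_\gamma=\frac{1}{t_i(1-c)^2}-\frac{1}{1-c}\,.
\]
Since $t_i$ varies and $g_\gamma$ is $W$-invariant, $c$ depends only on the conjugacy class of
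$s_\gamma$. An irreducible reflection group has at most two classes of reflections, so $c$ takes at
most two values.

Suppose that there is one value. If $X$ contains an antipodal pair then $X=-X$, so $c=0$ and $X$ is
a cross-polytope. Otherwise all distances in $X$ are equal and $X$ is a regular simplex.

Suppose that there are two. The factor of $W$ acting on $E_i$ is then of type $I_2(2p)$, $B_n$ or
$F_4$. It contains $-1$, so the two values are $\pm c\neq0$. In the plane this means that $X$ spans
two or three equiangular, non-orthogonal lines. Two such lines are not permuted by an irreducible
group, so $X$ is a regular hexagon.

In the remaining cases, $x-x'$ and $x+x'$ are proportional to orthogonal roots from different
classes. In the standard coordinates for $B_n$ or $F_4$ such a pair is conjugate to $e_1+e_2,\,e_3$,
so we may take $x=a(e_1+e_2)+be_3$ with $ab\neq0$. For roots $\gamma$ neither orthogonal nor
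proportional to $x$, the first paragraph, with $x'=s_\gamma x$, shows that
$|\langle x,\gamma\rangle|$ depends only on the class of $\gamma$. The roots $e_1$ and $e_3$ give
$|a|=|b|$. In dimension at least four, the roots $e_1+e_2$ and $e_1+e_4$ give $2|a|=|a|$, which is
impossible. So the type is $B_3$ and $X$ is a cube.
\end{proof}

\subsection{The list of deformations}

It remains to see how the summands can be combined.

\begin{thm}\label{classification}
Let $\dim E\geq3$ and let $\mathcal{O}$ be deformable with multiplicity $M$. Then $M=1$ and, in
suitable linear coordinates and up to sign, $\mathcal{O}$ is one of the following:
\[
\begin{array}{lll}
{\rm(A)} & x_i-y_j\,, & 1\leq i\leq p\,,\ 1\leq j\leq p'\,,\\
{\rm(BC)} & x_i\pm y_j\,, & 1\leq i\leq p\,,\ 1\leq j\leq p'\,,\\
{\rm(D)} & x_1\pm x_2\pm x_3\,, & \\
{\rm(G)} & x_i\pm y\,, & 1\leq i\leq3\,,\ \sum x_i=0\,,\\
{\rm(AB)} & x_1\pm x_2\pm x_3\pm y\,, & \\
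{\rm(N)} & x_i-y_j\,, & 1\leq i,j\leq3\,,\ \sum x_i=\sum y_j=0\,.
\end{array}
\]
In case {\rm(A)} the space $E$ is the span of the differences. All six cases occur. The first five
are the orbits of the systems (\ref{SVlist}), and in case {\rm(N)} the operator $\Delta-u$ is
proportional to (\ref{new}) with $f(z)=z^{-2}$.
\end{thm}

\begin{proof}
{\bf(Two summands, one of them a line)} Both summands are moving. Let the line be spanned by the
component $\eta$ of $\omega$, and let $E_1$ be the other summand. Then $\mathcal{O}=\pm(X+\eta)$,
where $X=X_1$ if the line is $E_0$ and $X=X_1\cup-X_1$ otherwise. By Lemma \ref{lem:orbit}, $M=1$,
and the four possibilities for $X$ give (A), (BC), (G) and (AB) respectively.

\medskip\noindent{\bf(Two summands, neither a line)} Lemma \ref{lem:orbit} applies to $X_1$ and
$X_2$, and $M=1$. Take non-proportional pairs $x,x'\in X_1$ and $y,y'\in X_2$, with cosines $c_1$
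and $c_2$, and put $\alpha=x+y$, $\beta=x'+y'$. Neither of $\alpha\pm\beta$ is proportional to a
root. If the pair is simple then $t_1c_1+(1-t_1)c_2=0$ identically, so $c_1=c_2=0$. If it is not,
then $a\alpha+b\beta\in\mathcal{O}$ with $ab\neq0$, and
\[
a^2+b^2+2abc_1=1=a^2+b^2+2abc_2\,.
\]
Thus $c_1=c_2$ for all choices of the two pairs. This excludes the hexagon and the cube. Either
$X_1$ and $X_2$ are both cross-polytopes, which is (BC), or they are simplices of the same
dimension $d$.

In the latter case $c_1=-1/d\neq0$, so the pair is not simple and one of $\pm(ax+bx')$ is a third
vertex of $X_1$. Three vertices are linearly dependent only if $d=2$. Hence $W=S_3\times S_3$ and,
after changing the sign of $y$, we have (N). With $k=t_2/t_1$ the pair $x_1-y_1$, $x_2-y_1$ has
$\kappa=(2k-1)/(2k+2)$. By Lemma \ref{lem:plane}(c) the coefficients of $(x_1-x_2)^{-2}$ and
$(x_1-y_1)^{-2}$ are in the ratio $(2k-1):3$. Exchanging $x$ and $y$ replaces $k$ by $1/k$, and we
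obtain (\ref{new}).

\medskip\noindent{\bf(Three or more summands)} Choose a moving $E_i$ with $i\geq1$, and two
elements of $W\omega$ which differ only in $E_i$. Lemma \ref{lem:plane}(a) and (c) give $M=1$.

For $i\geq1$ let $c_i$ now denote the cosine of any two distinct points of $X_i$, possibly
antipodal. Given $i\neq j$, take $\alpha,\beta\in W\omega$ which differ exactly in $E_i$ and $E_j$,
with cosines $c_i$ and $c_j$ there. This pair is simple, and $\alpha-\beta$ is not proportional to
a root. The sum $\alpha+\beta$ can be proportional to a root only if $r=3$, $E_0=0$ and
$c_i=c_j=-1$. With this one exception, Lemma \ref{lem:plane}(b) gives
\begin{equation}
t_i(1-c_i)+t_j(1-c_j)=1\,.
\label{pair}
\end{equation}
If (\ref{pair}) holds for all three pairs taken from three indices, the three corresponding $t_i$
are constant. Since some $E_i$ with $i\geq1$ is moving, only two possibilities remain.

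The first is $r=2$, $E_0\neq0$. By (\ref{pair}) each of $c_1,c_2$ takes a single value, so $X_1$
and $X_2$ are regular simplices (possibly segments). Then $\mathcal{O}=\pm(X_1+X_2+\omega_0)$, which
is (A).

The second is $r=3$, $E_0=0$. If all three summands are lines we have (D). Otherwise let
$\dim E_3\geq2$ and take any $c_3\neq-1$. Then (\ref{pair}) holds for the pairs $(1,3)$ and
$(2,3)$. It must therefore fail for $(1,2)$, whatever the choice of $c_1$ and $c_2$. Hence
$c_1=c_2=-1$ always, so $E_1$ and $E_2$ are lines and $t_1=t_2$. Now
\[
2t_1+t_3(1-c_3)=1=2t_1+t_3\,,
\]
so $c_3=0$ and $X_3$ is a cross-polytope. This is (BC), with $x_1=\omega_1+\omega_2$ and
$x_2=\omega_1-\omega_2$.

\medskip
Finally, the first five cases are deformable by \cite{BC}, and the sixth by Lemma \ref{lem:locus}.
\end{proof}

\section{Further remarks}

\subsection{Comparison with the known families}

The family (\ref{new}) is also absent from the examples with several orbits in
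\cite{BC,feigin,GR}. For $k\neq\frac12,2$ it has fifteen singular hyperplanes, and no plane
contains more than three of the covectors. In rank four, the examples of type $A$ have at most ten
hyperplanes. Those of type $BC$ lie in the arrangement $B_4$, any fifteen of whose sixteen
covectors include four in one plane. A generic member of $AB(1,3)$ has eighteen hyperplanes. The
exceptional root systems and their restrictions involve only finitely many angles, whereas the
cosine $(2k-1)/(2k+2)$ varies with $k$. So (\ref{new}) can coincide with one of these examples for
only finitely many $k$.

\subsection{The underlying root system}

The fifteen covectors are familiar in another setting. Up to sign they form the root system of the
Weisfeiler--Kac Lie algebra of rank four in characteristic two \cite{WK}, which itself depends on a
parameter. This root system reappears, again with a parameter, in Heckenberger's classification of
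arithmetic root systems \cite{heckenberger}. Neither fact was used above.

\section{Open problems}

Several questions are left unanswered by these results.

\begin{itemize}

\item Lemma \ref{lem:locus} holds with $f=\wp$. Is the resulting elliptic operator completely
integrable? The proof of Proposition \ref{prop:shift} relies on an expansion at infinity and does
not apply. For integer multiplicities, questions of this kind are studied in \cite{CEO}.

\item Can Theorem \ref{classification} be extended to several orbits, or to orbits which are not
real? The three-species systems of \cite{BC,GR} show that the list becomes longer. A plane may then
contain many additional covectors, so a replacement for Lemma \ref{lem:plane} is needed.

\item Does (\ref{new}) have a difference analogue of Macdonald--Ruijsenaars type?

\item Is there a representation-theoretic construction of (\ref{new}) which explains the appearance
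of the Weisfeiler--Kac root system?

\end{itemize}

\end{document}
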